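\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\np}{\mathbf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A closed minimal surface in a simple ball]{A Short Proof That a Simple Ball Can Contain a Closed Minimal Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Lam's theorem that a Euclidean five-ball
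carries an explicit simple conformal metric with a minimal projective
plane in its interior. Our metric is given by one formula. A single
integration by parts, combined with the oddness of Cartan's cubic,
excludes both trapped geodesics and conjugate points.
\end{abstract}
\maketitle

\section{Introduction}

We call a compact connected Riemannian manifold with boundary
\textit{simple} when it is nontrapping, free of conjugate points, and
bounded by a strictly convex hypersurface \cite[Ch.~3]{PSU}. Michel
\cite{Michel} conjectured that the distances between boundary points
determine such a manifold, and Pestov and Uhlmann \cite{PU} proved this
for surfaces. In higher dimensions, the results of Uhlmann and Vasy
\cite{UV} on the X-ray transform and of Stefanov, Uhlmann, and Vasy
\cite{SUV} on rigidity assume a strictly convex foliation instead, such
as the one given by a strictly convex function.

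It is natural to ask whether simplicity supplies such a function. A
closed minimal surface is an obstruction \cite[Lemma~2.1]{PSUZ}, since
the restriction of the function to it would be strictly subharmonic.
Lam \cite{Lam} recently showed that this obstruction occurs. We reprove
his result with a different metric and a shorter argument.

Section~\ref{sec:prelim} recalls the Veronese surface and Cartan's
cubic. Section~\ref{sec:metric} defines the metric and checks
minimality. Section~\ref{sec:geodesic} attaches to each geodesic an
operator $L=d^2/ds^2+k$ and applies it to Jacobi fields and to the
position vector. Section~\ref{sec:zeros} shows that a nonzero solution
of $Ly=0$ cannot vanish twice, and Section~\ref{sec:simple} concludes.
The result is the following.

\begin{theorem}[{Lam \cite[Theorem~1.1]{Lam}}]\label{thm:main}
A closed Euclidean ball $M\subset\R^5$ carries an explicit smooth simple
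metric $g$ in the Euclidean conformal class for which a closed embedded
surface $\Sigma\cong\RP^2$ in $\operatorname{int}M$ is minimal.
\end{theorem}

From \cite{Lam} we take the plan of placing the Veronese surface near
the edge of a hemisphere and building the conformal factor from Cartan's
cubic. The time parameter along geodesics, and the use of the height as
a comparison function, also appear there. Lam divides each geodesic into
a round part and two tails in a thin strip. He bounds the time in the
strip by approximating with great circles and proving an integral
inequality along them, and he then joins comparison functions across the
interfaces.

We replace these steps by an argument about antipodal points. Our metric
is round on a region that contains $\Sigma$ but no antipodal pair.
Outside that region it deflects all geodesics in nearly the same
direction of $\R^6$, downward. If a solution of $Ly=0$ vanished twice, a
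positive combination of the two positions, slightly raised, would lie in
a downward cone. An odd Lipschitz function shows that it cannot. All
geodesics are treated alike, and none has to be subdivided or
approximated.

Other simple manifolds without convex foliations were found independently
of \cite{Lam}. Amar \cite{Amar} uses an oscillating perturbation of a
spherical cap, in each dimension at least three, and analyzes three
regimes of geodesics. Jia \cite{Jia} and Korshunov and Petrunin
\cite{Petrunin} use geodesic nets; for these two works we rely on the
accounts in \cite{Amar,Lam}. The obstructions in these constructions are
not closed minimal surfaces. The idea of changing a spherical cap near
its edge without creating conjugate points goes back to Gulliver
\cite{Gulliver}.

\section{Geometric preliminaries}\label{sec:prelim}

Let $V\cong\R^5$ be the space of real symmetric trace-free $3\times3$
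matrices, with inner product $\ip XY=\tr(XY)$ and unit sphere $S^4$. The
group $O(3)$ acts isometrically on $V$ by conjugation. The
\emph{Veronese surface} $\Sigma\subset S^4$ is the orbit of
$X_0=\diag(2,-1,-1)/\sqrt6$, and \emph{Cartan's cubic} \cite{Cartan} is
the odd function
\[
 C(X)=\sqrt6\,\tr(X^3).
\]
The two lemmas of this section are classical. Throughout, $D$ and $D^2$
denote the Euclidean gradient and Hessian.

\begin{lemma}\label{lem:veronese}
The orbit $\Sigma$ is an embedded copy of $\RP^2$ and is minimal in
$S^4$.
\end{lemma}
\begin{proof}
The stabilizer of $X_0$ is $O(1)\times O(2)$, so $\Sigma$ is an embedded
copy of $O(3)/(O(1)\times O(2))=\RP^2$. The stabilizer fixes the mean
curvature vector at $X_0$, and the only elements of $V$ that it fixes
are the multiples of $X_0$. Being tangent to $S^4$, the mean curvature
vector vanishes at $X_0$, and hence on the whole orbit.
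\end{proof}

\begin{lemma}\label{lem:cubic}
We have $C=1$ on $\Sigma$, and for all $X\in V$,
\begin{equation}\label{eq:cubic}
 |C(X)|\le|X|^3,\qquad |DC(X)|\le8|X|^2,\qquad \|D^2C(X)\|\le15|X|.
\end{equation}
\end{lemma}
\begin{proof}
The cubic is invariant and $C(X_0)=1$. The characteristic polynomial
$\lambda^3-\frac12|X|^2\lambda-\frac13\tr(X^3)$ of $X$ has real roots,
so its discriminant $\frac12(|X|^6-C(X)^2)$ is nonnegative. The other
two bounds follow by Cauchy--Schwarz from
$\ip{DC}{Y}=3\sqrt6\,\tr(X^2Y)$ and $D^2C(Y,Y)=6\sqrt6\,\tr(XY^2)$.
\end{proof}

\section{The metric and minimality}\label{sec:metric}

Write points of $V\oplus\R$ as $x=(X,z)$. Let $S^5$ be the unit sphere
of this space, $g_0$ its round metric, and $\np=(0,1)$ its north pole. We
regard $S^4$, which contains $\Sigma$, as the equator $\{z=0\}$. Set
\[
 \eps=10^{-2},\qquad \delta=10^{-7},\qquad
 M=\{x\in S^5:z\ge-\delta\}.
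\]

\subsection{A convex cutoff}
Define the smooth nonnegative function
\[
 F(\tau)=\begin{cases}\tau e^{-\delta/\tau},&\tau>0,\\0,&\tau\le0.\end{cases}
\]
For $\tau>0$ we have $F'=(1+\delta/\tau)e^{-\delta/\tau}$ and
$F''=\delta^2\tau^{-3}e^{-\delta/\tau}$. Hence, on all of $\R$,
\begin{equation}\label{eq:F}
 0\le F'\le1,\qquad F''\ge0,\qquad FF''\le(F')^2,\qquad
 \tau-\delta\le F(\tau)\le\tau F'(\tau).
\end{equation}

\subsection{Definition of the metric}
Define functions $\rho,u$ on $V\oplus\R$ and a metric $g$ on $M$ by
\begin{equation}\label{eq:g}
 \rho=\eps\bigl(1-C(X)\bigr)-z,\qquad u=1-F(\rho),\qquad g=u^{-2}g_0.
\end{equation}
We abbreviate $w=F(\rho)$ and $m=F'(\rho)\in[0,1]$. On $M$ we have
$\rho\le2\eps+\delta\le3\eps$, so \eqref{eq:F} gives
\begin{equation}\label{eq:u}
 0\le w\le3\eps m,\qquad 0.97\le u\le1,\qquad u^{-3}\le1.1.
\end{equation}
Thus $g$ is a smooth metric on a neighborhood of $M$ in $S^5$. In the
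stereographic coordinate $\xi=X/(1+z)\in V$,
\begin{equation}\label{eq:ball}
 M=\Bigl\{|\xi|^2\le\frac{1+\delta}{1-\delta}\Bigr\},\qquad
 g=\frac{4\,|d\xi|^2}{u^2(1+|\xi|^2)^2}.
\end{equation}

\begin{proposition}\label{prop:minimal}
The surface $\Sigma$ lies in $\operatorname{int}M$ and is minimal for
$g$.
\end{proposition}
\begin{proof}
On $\Sigma$ we have $z=0$ and $\rho=0$, so $u=1$ and $du=0$. The metrics
$g$ and $g_0$ therefore agree to first order along $\Sigma$ and give it
the same mean curvature. This is zero by Lemma~\ref{lem:veronese},
because the equator is totally geodesic for $g_0$.
\end{proof}

\section{Estimates along geodesics}\label{sec:geodesic}

Unless marked otherwise, $\nabla$, $\grad$, $\Hess$, and norms of
tangent vectors refer to $g_0$. We use the standard conformal change
formulas \cite[Theorem~1.159]{Besse} in the following form. Let $t$ be
$g$-arclength on a $g$-geodesic $x$, and define $s$ by $ds=u^2\,dt$.
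Primes denote $d/ds$, except on $F$. Then
\begin{equation}\label{eq:geodesic}
 \nabla_sx'=-u^{-3}\grad u,\qquad |x'|=u^{-1}.
\end{equation}
The $g$-sectional curvature of the plane spanned by a
$g_0$-orthonormal pair $T,N$ is
\begin{equation}\label{eq:K}
 K=u^2+u\Hess u(T,T)+u\Hess u(N,N)-|\grad u|^2.
\end{equation}

\subsection{The comparison operator}
Since $F$ is convex, \eqref{eq:cubic} gives, at points of $M$,
\[
 Du=m(\np+\eps DC),\qquad
 D^2u=-F''(\rho)\,d\rho\otimes d\rho+\eps mD^2C\le15\eps m\,\mathrm{Id}.
\]
On the unit sphere, $\grad u=Du-\ip{Du}xx$ and
$\Hess u=D^2u-\ip{Du}xg_0$. Put $\mu=15\eps m-\ip{Du}x$. Then
\begin{equation}\label{eq:mu}
 \Hess u\le\mu g_0,\qquad
 \mu x-\grad u=m(-\np+r),
\end{equation}
where $r=15\eps x-\eps DC$ has length at most $23\eps<1/4$.

By homogeneity of $C$, we have $\mu=m(15\eps-z-3\eps C)$. Wherever
$m\ne0$ we have $\rho>0$ and hence $-\delta\le z<2\eps$. So
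$0\le\mu\le19\eps$ on $M$. Along a geodesic, define
\begin{equation}\label{eq:L}
 L=\frac{d^2}{ds^2}+k,\qquad k=\frac{u+\mu}{u^3}.
\end{equation}
By \eqref{eq:u}, $1\le k\le2$ on $M$.

\begin{lemma}\label{lem:jacobi}
Let $J$ be a normal Jacobi field along a geodesic of $(M,g)$. Then
$j=u|J|_g$ satisfies $Lj\ge0$ wherever $J\ne0$.
\end{lemma}
\begin{proof}
Let $T$ and $N$ be the $g_0$-unit vectors in the directions of $x'$ and
$J$. The Jacobi equation and Cauchy--Schwarz give
$\frac{d^2}{dt^2}|J|_g+K|J|_g\ge0$. Substituting $|J|_g=j/u$ and
$d/dt=u^2\,d/ds$ turns this into
\[
 j''+u^{-4}(K-u^3u'')\,j\ge0.
\]
By \eqref{eq:geodesic}, $u^3u''=u\Hess u(T,T)-|\grad u|^2$. Hence
\eqref{eq:K} and \eqref{eq:mu} give
\[
 K-u^3u''=u^2+u\Hess u(N,N)\le u^4k.\qedhere
\]
\end{proof}

\subsection{The position vector}
View the geodesic as a curve $x=(X,z)$ in $V\oplus\R$, so that
$x''=\nabla_sx'-|x'|^2x$. By \eqref{eq:geodesic} and \eqref{eq:mu},
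\begin{equation}\label{eq:Lx}
 Lx=u^{-3}(\mu x-\grad u)=u^{-3}m(-\np+r).
\end{equation}
Since $|r|<1/4$ and $u\le1$, it follows that at every point of $M$
\begin{equation}\label{eq:cone}
 Lz+|LX|\le-m/2.
\end{equation}

\begin{proposition}\label{prop:convex}
The boundary of $(M,g)$ is strictly convex.
\end{proposition}
\begin{proof}
On $\partial M$ we have $\rho\ge\delta$, so $m\ge F'(\delta)=2/e$. For a
geodesic tangent to $\partial M$, inequality \eqref{eq:cone} gives
$z''\le2\delta-1/e<0$ at the point of tangency. There $z'=0$, so
$z''=\Hess_gz(x',x')$. Thus $\Hess_gz$ is negative definite on
$T\partial M$, which is strict convexity of the boundary of
$\{z\ge-\delta\}$.
\end{proof}

The cap $M$ is slightly larger than a hemisphere, so it contains
antipodal pairs. To compensate, we use the margin in \eqref{eq:cone} to
raise the height function.

\begin{lemma}\label{lem:raised}
The function $Z=z+w^2/40$ satisfies $LZ+|LX|\le0$ along every geodesic
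of $(M,g)$.
\end{lemma}
\begin{proof}
We have $|D\rho|\le1.08$ and $\|D^2\rho\|\le0.15$ by \eqref{eq:cubic}.
Also $|x'|\le1.1$ by \eqref{eq:u} and \eqref{eq:geodesic}, and
$|x''|\le4$ by \eqref{eq:Lx}. So $|\rho'|\le2$ and $|\rho''|\le5$. Using
\eqref{eq:F} and \eqref{eq:u}, we get
\[
 L(w^2)=2\bigl(m^2+wF''(\rho)\bigr)(\rho')^2+2wm\rho''+kw^2
 \le16m+10w+2w\le20m.
\]
Divide by $40$ and add \eqref{eq:cone}.
\end{proof}

\section{Nontrapping and absence of conjugate points}\label{sec:zeros}

\subsection{An odd barrier}
Define $h:V\to\R$ by $h(X)=2\delta\,C(X)/|X|^2$ and $h(0)=0$.

\begin{lemma}\label{lem:barrier}
The function $h$ is $1$-Lipschitz, and $h(\lambda X)=\lambda h(X)$ for
every real $\lambda$. At every point of $M$,
\[
 Z+h(X)>0.
\]
\end{lemma}
\begin{proof}
The identity holds because $C$ is a cubic form. By \eqref{eq:cubic},
$|h(X)|\le2\delta|X|$, and $|Dh|\le20\delta<1$ away from the origin. So
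$h$ is $1$-Lipschitz.

On $M$ we have $Z\ge z\ge-\delta$ and $h\ge-2\delta$. The inequality is
therefore clear if $z>2\delta$. It is also clear if $C>1/2$, since then
$h>\delta$. At all other points $\rho\ge\eps/2-2\delta$, so
$w\ge\eps/2-3\delta>0.004$ by \eqref{eq:F}. Then $w^2/40>4\delta$, and
$Z+h>-\delta+4\delta-2\delta>0$.
\end{proof}

\subsection{Zeros of the comparison equation}

\begin{proposition}\label{prop:zeros}
Along a geodesic segment in $M$, a nonzero solution of $Ly=0$ has at
most one zero.
\end{proposition}
\begin{proof}
Suppose that $a<b$ are consecutive zeros, and choose the sign so that
$y>0$ between them. The numbers $\alpha=y'(a)$ and $\beta=-y'(b)$ are
positive. For any smooth function $f$ on $[a,b]$, scalar or vector
valued, integration by parts gives
\[
 \alpha f(a)+\beta f(b)=\int_a^by\,Lf\,ds.
\]
Apply this to $Z$ and to $X$, writing subscripts for their values at the
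endpoints. By Lemma~\ref{lem:raised},
\[
 \alpha Z_a+\beta Z_b+|\alpha X_a+\beta X_b|
 \le\int_a^by\,\bigl(LZ+|LX|\bigr)\,ds\le0.
\]
Since $h$ is odd, homogeneous, and $1$-Lipschitz,
\[
 \alpha h(X_a)+\beta h(X_b)=h(\alpha X_a)-h(-\beta X_b)
 \le|\alpha X_a+\beta X_b|.
\]
Hence $\alpha\bigl(Z_a+h(X_a)\bigr)+\beta\bigl(Z_b+h(X_b)\bigr)\le0$,
contrary to Lemma~\ref{lem:barrier}.
\end{proof}

\begin{proposition}\label{prop:main}
Every geodesic segment in $(M,g)$ has length less than $1.1\pi$ and
contains no pair of conjugate points.
\end{proposition}
\begin{proof}
If either assertion fails, then some subsegment $a\le s\le b$ carries a
Lipschitz function $j$ that vanishes at both ends and, between them, is
smooth and positive with $Lj\ge0$. Indeed, a segment of length at least
$1.1\pi$ contains an $s$-interval $[a,a+\pi]$ by \eqref{eq:u}, and
$j=\sin(s-a)$ works because $k\ge1$. If there are conjugate points, take
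a nonzero Jacobi field vanishing at both. It is normal, and
Lemma~\ref{lem:jacobi} provides $j$ between two consecutive zeros.

We finish with Sturm's argument. Let $Ly=0$, $y(a)=0$, and $y'(a)=1$. By
Proposition~\ref{prop:zeros}, $y>0$ on $(a,b]$. The Wronskian $j'y-jy'$
tends to $0$ at $a$ and has derivative $y\,Lj\ge0$, so it is
nonnegative. Thus $j/y$ is positive and nondecreasing on $(a,b)$. This
is impossible, since $j/y$ tends to $0$ at $b$.
\end{proof}

\section{Simplicity}\label{sec:simple}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:ball}, $M$ is a closed Euclidean ball in $V\cong\R^5$, and
the explicit smooth metric \eqref{eq:g} is conformal to the Euclidean
one. Proposition~\ref{prop:convex} gives strict convexity of the
boundary, and Proposition~\ref{prop:main} excludes trapped geodesics and
conjugate points. So $(M,g)$ is simple. By Lemma~\ref{lem:veronese} and
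Proposition~\ref{prop:minimal}, its interior contains the closed embedded
minimal surface $\Sigma\cong\RP^2$.
\end{proof}

\section{AI Disclosure}

This proof and its exposition were produced by an AI model (Claude),
starting from \cite{Lam}. No result of that paper is used in the proof.
The argument has not been checked in a proof assistant.

\end{document}
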